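\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn-thm}[thm]{Definition-Theorem}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bt}{\mathfrak{b}}
\newcommand{\Sg}{\mathscr{S}}
\newcommand{\SC}{\mathscr{SC}}
\newcommand{\RKK}{\mathcal{R}KK}
\newcommand{\Cliff}{\mathrm{Cliff}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}
\title{An infinite-dimensional index theorem\\ for non-abelian loop groups}
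\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takata proved a $KK$-theoretical index theorem for infinite-dimensional manifolds with a proper cocompact action of the loop group of the circle. We prove such a theorem for the loop group $LG$ of every compact connected Lie group, and we show that the product with the Dirac element is an isomorphism from $K$-theory onto $K$-homology. The main step identifies $LG$-equivariant $KK$-theory with the $KK$-theory of the conjugation action of $G$ on itself. As a consequence, the Freed-Hopkins-Teleman isomorphism is inverse to an assembly map. Group actions are required to be continuous for some $C^n$-topology, and we show that this condition cannot be removed from the main step.
\end{abstract}

\tableofcontents

\section{Introduction}

Kasparov's form of the Atiyah-Singer theorem applies to a complete Riemannian manifold with a proper, cocompact and isometric group action \cite{Kas88,Kas16}. The $K$-homology class of a Dirac operator is the product of its Clifford symbol with one universal class, the Dirac element. Moreover, the product with the Dirac element is an isomorphism, called Poincar\'e duality. This paper concerns the following infinite-dimensional version.

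\begin{prob}
Let $G$ be a compact connected Lie group, and let $\ca{M}$ be a manifold with an $LG$-action and a proper equivariant map to the space $L\g^*$ of connections on the circle. Prove the index theorem and Poincar\'e duality for $\ca{M}$.
\end{prob}

The starting point is Takata's theorem for the circle group $T$. The function algebra $\SC(\ca{M})$ in it is built from the Higson-Kasparov-Trout algebra (HKT algebra) \cite{HKT}, and $\Sg$ is $C_0(\bb{R})$ graded by parity.

\begin{fact}[\cite{T1}]
Let $\ca{M}$ be an even-dimensional $Spin^c$ proper $LT$-space with a $\tau$-twisted equivariant line bundle. There are three $LT$-equivariant Kasparov modules over $\SC(\ca{M})$, called the index element, the Clifford symbol element and the Dirac element. The first is a Kasparov product of the other two.
\end{fact}

Our main result covers every $G$, needs no $Spin^c$-condition, and computes the whole $K$-homology group. Write $RK^\tau_{LG}(\ca{M})$ for the twisted $G$-equivariant $K$-theory of the compact manifold $\ca{M}/\Omega G$. Each element $\sigma$ of it has a Clifford symbol element $\widetilde\sigma\in KK^\tau_{LG}(\SC(\ca{M}),\SC(\ca{M}))$.

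\begin{thm}[Theorem \ref{main}]\label{intro main}
Let $G$ be a compact connected Lie group, $\ca{M}$ a proper $LG$-space and $\tau$ a twist. There is a Dirac element $[d_{\ca{M}}]\in KK_{LG}(\SC(\ca{M}),\Sg)$ with the following properties.

$(1)$ The index element of a $\tau$-twisted equivariant vector bundle $\ca{L}$ satisfies $[\ca{D}_{\ca{L}}]=\widetilde{[\ca{L}]}\otimes_{\SC(\ca{M})}[d_{\ca{M}}]$.

$(2)$ The map $\sigma\otimes e\mapsto\widetilde\sigma\otimes[d_{\ca{M}}]\otimes e$ is an isomorphism
$$RK^\tau_{LG}(\ca{M})\otimes KK(\Sg,\Sg)\cong KK^\tau_{LG}(\SC(\ca{M}),\Sg).$$
\end{thm}

The factor $KK(\Sg,\Sg)\cong M_2(\bb{Z})$ is due to the graded suspension built into the HKT algebra. The theorem rests on a computation of all $LG$-equivariant $KK$-groups. Let $X$ be $G$ with the conjugation action. The holonomy $L\g^*\to X$ is a principal $\Omega G$-bundle, so an $LG$-algebra $A$ has an associated bundle over $X$. Let $A^\flat$ be its section algebra.

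\begin{thm}[Theorem \ref{reduction}]\label{intro red}
For all $LG$-algebras $A$ and $B$, the natural map
$$KK_{LG}(A,B)\to\RKK_G(X;A^\flat,B^\flat)$$
is an isomorphism.
\end{thm}

For a locally compact group, the corresponding statement expresses that the $\gamma$-element is $1$. In Theorem \ref{verlinde} we deduce, for $G$ simple and simply connected, that the twisted $KK_{LG}$-group of a point is the Verlinde ring and that the Freed-Hopkins-Teleman isomorphism \cite{FHT} is inverse to an assembly map on the $K$-homology of $L\g^*$. Such a statement is conjectured in the introduction of \cite{T1}.

Throughout, algebras and modules are of \emph{finite order}: the action is continuous for the $C^n$-topology for some $n$. It is natural to ask whether continuity for the $C^\infty$-topology would do. The answer is no.

\begin{thm}[Theorem \ref{sharp}]
Theorem \ref{intro red} is false for $G=T$ if actions are only required to be continuous for the $C^\infty$-topology.
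\end{thm}

We next describe earlier work. The sequel \cite{T2} of \cite{T1} supplies $KK_{LT}$ with a product, constructs a Poincar\'e duality homomorphism, and evaluates it on the index element for $LT$. The paper \cite{T3} treats the rotation action on loop spaces. To our knowledge, the bijectivity in Theorem \ref{intro main} is new even for $G=T$. For non-abelian $G$, Hamiltonian $LG$-spaces have been quantized by means of finite-dimensional manifolds \cite{Mei,Son,LS}, and Loizides \cite{Loi} inverted the Freed-Hopkins-Teleman map by an assembly map for a locally compact subgroup. These works do not use $LG$-equivariant $KK$-theory. The Higson-Kasparov theorem \cite{HK} does not apply to $LG$, which has no Haar measure.

Here is the difficulty for non-abelian $G$. The linear part of the gauge action cannot be diagonalized. Moreover, an algebra of high order only sees connections of high Sobolev class, and the action on these is not isometric. We use a family of Sobolev metrics depending on a parameter $t$. Because the circle is one-dimensional, a gauge transformation changes each metric by a Hilbert-Schmidt operator, and the Hilbert-Schmidt norm tends to $0$ as $t\to\infty$. This gives a Gaussian $L^2$-space with an $LG$-action, and an asymptotically invariant family of Dirac operators on it, which we patch into one Kasparov module.

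Several ideas are borrowed. Weighted Bott-Dirac operators and their asymptotic invariance come from \cite{HK}. From \cite{T1} we take the representation of the HKT algebra on Fock space by means of summable weights, and the use of a complex structure to make the potential anticommute with the Clifford element. The Hilbert-Schmidt criterion goes back to Shale \cite{Sha}. Deformations of a group action to a trivial one occur in \cite{FS,GWY}. The formal part of the proof of Theorem \ref{intro red} follows Kasparov's duality argument \cite{Kas88,MN}.

Section 2 collects finite-dimensional facts. Section 3 sets up $KK_{LG}$ and the problem, and Section 4 recalls the HKT algebra. Section 5 contains the analysis and proves Theorem \ref{intro red}. The index theorem is proved in Section 6, assembly is discussed in Section 7, and the counterexample is in Section 8.

\begin{rmks}
$(1)$ The elements $[d_{\ca{M}}]$ and $[\ca{D}_{\ca{L}}]$ are constructed as classes, and we give no closed formula for an operator representing them. We do not construct crossed products by $LG$, so the conjectures on them in \cite{T1} are not addressed.

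$(2)$ Algebras are separable and $\bb{Z}_2$-graded, and tensor products and commutators are graded. Proofs are written in degree $0$; degree $1$ follows by tensoring with $\Cliff(\bb{R})$. The symbol $\otimes_X$ is the tensor product over $C(X)$, and $\RKK_G(X;\cdot,\cdot)$ is defined in \cite[2.19]{Kas88}.

$(3)$ We put $\langle x\rangle=\sqrt{1+x^2}$ and $\bt(x)=x/\langle x\rangle$. Clifford algebras are complex, with $v^2=|v|^2$. We fix an invariant inner product on $\g$, and $S^1=\bb{R}/2\pi\bb{Z}$.
\end{rmks}

\section{The finite-dimensional case}

For a Riemannian $G$-manifold $N$, let $Cl(N)=C_0(N,\Cliff(TN))$, and let $[d_N]\in KK_G(Cl(N),\bb{C})$ be the Dirac element, given by $d+d^*$. We use Kasparov's duality in the form proved by Echterhoff, Emerson and Kim.

\begin{fact}[{\cite[Section 1]{EEK}}]\label{duality}
Let $N$ be closed, and let $\ca{W}$ be the section algebra of a locally trivial $G$-bundle of $C^*$-algebras over $N$. Suppose that the two pull-backs of the bundle to some neighbourhood of the diagonal of $N\times N$ are $G$-isomorphic. Then, for every $G$-algebra $B$, the map
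$$\RKK_G(N;\ca{W},C(N)\otimes B)\to KK_G(\ca{W}\otimes_NCl(N),B),\qquad y\mapsto(y\otimes_N1)\otimes[d_N],$$
is an isomorphism.
\end{fact}

Our hypothesis implies that the bundle is feasible in the sense of \cite{EEK}.

Let $\mathsf{x}$ be the odd multiplier of $\Sg$ given by the coordinate. For a finite-dimensional orthogonal representation $V$ of $G$, let $C(v)=v$ be the Clifford element of $Cl(V)$. The Bott homomorphism $\Sg\to\Sg\otimes Cl(V)$ is $f\mapsto f(\mathsf{x}+C)$. For the following, compare \cite[Section 2.3]{T2}.

\begin{lem}\label{finite Bott}
The classes $e_\pm=[(\Sg,\pm\bt(\mathsf{x}))]$ define a $KK$-equivalence $\bb{C}\oplus\bb{C}\to\Sg$. The Bott homomorphism is a $KK_G$-equivalence.
\end{lem}
\begin{proof}
Evaluation at $0$ sends $e_\pm$ to $1$. Its kernel is $Cl((0,\infty))$, which is equivalent to $\bb{C}$ through a Bott class $j$. So $(e_+,j)$ is an equivalence $\bb{C}\oplus\bb{C}\to\Sg$, and $e_+-e_-=kj$ for an integer $k$. Compose with $\Sg\to Cl(\bb{R})$, $f\mapsto f(C)$, and with $[d_{\bb{R}}]$. Then $e_+-e_-$ goes to $2$, and $j$ goes to a sum of two terms $\pm1$, one for each half-line. Hence $k=\pm1$.

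The Bott homomorphism sends $e_\pm$ to the exterior product of $e_\pm$ with $b_\pm=[(Cl(V),\pm\bt(C))]$. The class $b_+$ is invertible by Bott periodicity, and $b_-$ is its image under the grading automorphism.
\end{proof}

We also need a uniform estimate for bounded transformations.

\begin{lem}\label{Riesz}
Let $Q$ be self-adjoint on a Hilbert space, and let $Y$ be symmetric on $\dom(Q)$ with $\|Y\langle Q\rangle^{-1}\|\le\varepsilon\le1/2$. Then $\|\bt(Q+Y)-\bt(Q)\|\le2\varepsilon$.
\end{lem}
\begin{proof}
The operator $Q'=Q+Y$ is self-adjoint on $\dom(Q)$, and $\|Y\langle Q'\rangle^{-1}\|\le2\varepsilon$. By interpolation, $\|\langle Q'\rangle^{-1/2}Y\langle Q\rangle^{-1/2}\|\le2\varepsilon$. We have
\begin{equation}\label{integral}
\bt(x)=\frac1\pi\sum_\pm\int_0^\infty(x\pm i\langle v\rangle)^{-1}dv,\qquad\int_0^\infty\frac{\langle x\rangle\,dv}{|x\pm i\langle v\rangle|^2}=\frac\pi2.
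\end{equation}
Insert the resolvent identity in the first formula, and apply the Cauchy-Schwarz inequality with the second.
\end{proof}

\section{$LG$-equivariant $KK$-theory and the problem}

\subsection{$LG$-equivariant $KK$-theory}

For $n\ge1$ let $\Gamma_n=C^n(S^1,G)$. We regard $G$ as the subgroup of constant loops. Bounded subsets of $\Gamma_{n+1}$ are precompact in $\Gamma_n$ by the Arzel\`a-Ascoli theorem.

\begin{dfn}
An {\bf $LG$-algebra of order $n$} is a $C^*$-algebra with a continuous $\Gamma_n$-action. A Kasparov $(A,B)$-module of order $n$ is a Kasparov module $(E,F)$ with a compatible continuous $\Gamma_n$-action on $E$, such that $g\mapsto g(F)$ is norm-continuous and $(g(F)-F)a$ is compact for $a\in A$. The homotopy classes form a group $KK_{\Gamma_n}(A,B)$, and we put
$$KK_{LG}(A,B)=\varinjlim_nKK_{\Gamma_n}(A,B).$$
\end{dfn}

\begin{lem}\label{units}
Let $J$ be an $LG$-algebra of order $m$ with an approximate unit $(v_i)$. Let $K\subseteq\Gamma_{m+1}$ be bounded, let $\Delta$ be a norm-compact set of multipliers of $J$, and let $\varepsilon>0$. Every tail of $(v_i)$ has a convex combination $u$ with $\|g(u)-u\|<\varepsilon$ for $g\in K$ and $\|uy-yu\|<\varepsilon$ for $y\in\Delta$.
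\end{lem}
\begin{proof}
The closure $\overline K$ in $\Gamma_m$ is compact. The functions $g\mapsto g(v_i)-v_i$ and $y\mapsto v_iy-yv_i$ form a bounded sequence in $C(\overline K\sqcup\Delta,J)$ which tends to $0$ strictly, hence weakly. Apply the Hahn-Banach theorem.
\end{proof}

The next statement is known for $G=T$ in the version of \cite[Section 4]{T2}.

\begin{pro}\label{product}
The Kasparov product is well defined and associative on $KK_{LG}$, and the exterior product is commutative.
\end{pro}
\begin{proof}
The proofs in \cite[Section 2]{Kas88} use local compactness only through the technical theorem \cite[Theorem 1.4]{Kas88}. In the proof of that theorem the group is exhausted by relatively compact open sets $K_j$. Two approximate units are chosen, whose $j$-th terms are almost invariant under $K_j$ and satisfy estimates against finitely many continuous functions on $K_j$. The required operators are then defined by series, and the error terms converge uniformly on each $K_j$.

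For data of order $m$, let $K_j$ be an exhaustion of $\Gamma_{m+1}$ by bounded open sets. The continuous functions in question have precompact range on $K_j$, and Lemma \ref{units} provides the approximate units. Since $K_j$ is open in $\Gamma_{m+1}$, the resulting operators are of order $m+1$. So each use of the technical theorem raises the order by one, which does not affect the inductive limit.
\end{proof}

The following lemma turns asymptotic invariance into a Kasparov module.

\begin{lem}\label{patch}
Let $E$ be a countably generated Hilbert $(A,B)$-bimodule of order $m$. Let $(F_t)_{t\ge1}$ be a norm-continuous family of odd, self-adjoint, $G$-invariant contractions on $E$ such that $F_t^2-1$ and $[F_t,a]$ are compact for $a\in A$. Suppose that $\|g(F_t)-F_t\|\to0$ as $t\to\infty$, uniformly on bounded subsets of $\Gamma_m$. Then there is a Kasparov module $(E,F)$ of order $m+1$ whose class in $KK_G(A,B)$ is $[(E,F_1)]$.
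\end{lem}
\begin{proof}
Choose $1=t_1<t_2<\cdots\to\infty$ such that the diameter $\delta_j$ of $\{F_t\mid t_j\le t\le t_{j+1}\}$ tends to $0$. Let $(a_i)$ be dense in $A$, and let $K_j$ be as above. Apply Lemma \ref{units} to functions of an even $G$-invariant strictly positive element of $\ca{K}(E)$. We obtain an approximate unit $0=u_0\le u_1\le\cdots$ with $u_{j+1}u_j=u_j$ such that, for $b_j=(u_j-u_{j-1})^{1/2}$ and $j\ge2$, the operators
$$[b_j,F_t],\quad[b_j,a_i],\quad b_j[F_t,a_i],\quad b_j(F_t^2-1),\quad g(b_j)-b_j$$
have norm at most $2^{-j}$ whenever $t\le t_{j+1}$, $i\le j$ and $g\in K_j$. Note that $b_ib_j=0$ for $|i-j|\ge2$, and that $\|\sum b_jT_jb_j\|\le\sup\|T_j\|$.

For $\kappa\in[1,\infty]$ put $T_j=F_{\min(t_j,\kappa)}$ and $F^{(\kappa)}=\sum_jb_jT_jb_j$. Modulo series of compact operators which converge in norm uniformly in $\kappa$, we have $[F^{(\kappa)},a_i]\equiv0$ and
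$$(F^{(\kappa)})^2-1\equiv\sum_jb_j\Bigl(\sum_{|i-j|\le1}b_i^2(T_i-T_j)T_j\Bigr)b_j.$$
The last series also converges uniformly, because $\delta_j\to0$. So $(F^{(\kappa)})$ is a $G$-equivariant homotopy from a compact perturbation of $F_1$ to $F:=F^{(\infty)}$.

Finally, $g(F)-F=\sum_j\bigl(g(b_jF_{t_j}b_j)-b_jF_{t_j}b_j\bigr)$. Each term is compact and norm-continuous in $g$. On $K_i$, the tail starting at $l\ge\max(i,2)$ has norm at most $2^{3-l}+\sup_{j\ge l}\|g(F_{t_j})-F_{t_j}\|$, which tends to $0$ uniformly.
\end{proof}

\subsection{Reduction along the holonomy}

The group $\Gamma_n$ acts on the space of connections $\ca{A}_n=C^{n-1}(S^1,\g)$ by
$$g\cdot a=\Ad_ga+e_g,\qquad e_g=-g'g^{-1}.$$
Let $p_a$ solve $p'=-ap$ with $p(0)=1$, and put $\hol(a)=p_a(2\pi)\in X$. Then $p_{g\cdot a}=gp_ag(0)^{-1}$. If $\hol(a)=\hol(a')$, then $p_{a'}p_a^{-1}$ is the unique element of $\Omega_n=\{g\in\Gamma_n\mid g(0)=1\}$ which takes $a$ to $a'$.

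Fix a smooth function $\chi$ on $[0,2\pi]$ which is $0$ near $0$ and $1$ near $2\pi$. For $\zeta\in\g$ define $a^\zeta$ by $p_{a^\zeta}=p_a\exp(\chi\zeta)$. Then
\begin{equation}\label{transport}
\hol(a^\zeta)=\hol(a)\exp\zeta,\qquad g\cdot a^\zeta=(g\cdot a)^{\Ad_{g(0)}\zeta}.
\end{equation}
Thus $\hol:\ca{A}_n\to X$ is a principal $\Omega_n$-bundle, and it has local sections with values in smooth connections.

\begin{dfn}
For an algebra or a Hilbert module $E$ of order $n$, let $E^\flat$ be the space of continuous $\Omega_n$-equivariant maps $\ca{A}_n\to E$. It does not depend on $n$, and it carries a $G$-action. A {\bf lift} of a Kasparov module $(E,F)$ is a norm-continuous $\Gamma_n$-equivariant family $F^\flat=(F_a)_{a\in\ca{A}_n}$ of locally compact perturbations of $F$. We put
$$[(E,F)]^\flat=[(E^\flat,F^\flat)]\in\RKK_G(X;A^\flat,B^\flat).$$
\end{dfn}

To obtain a lift, take local sections $s_i$ and a subordinate partition of unity $\chi_i$ on $X$. Write $a=g_i(a)\cdot s_i(\hol\,a)$ with $g_i(a)\in\Omega_n$, form $\sum_i\chi_i(\hol\,a)\,g_i(a)(F)$, and average over $G$. Two lifts are joined by a segment of lifts, so $\flat$ is well defined.

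The conditions for a Kasparov product are local over $X$. They remain valid when each of the three operators is replaced by a convex combination of its translates. Hence $\flat$ preserves Kasparov products. Likewise $(x\otimes1_D)^\flat=x^\flat\otimes_X1_{D^\flat}$. By \eqref{transport}, the algebra $A^\flat$ satisfies the hypothesis of Fact \ref{duality}, and so do its pull-backs to closed $G$-manifolds.

We regard every $G$-algebra, in particular $A^\flat$, as an $LG$-algebra through $g\mapsto g(0)$.

\begin{dfn}
A nuclear $LG$-algebra $P$ {\bf lies over} $\ca{A}_n$ if, for some $m\ge n$, it is a $\Gamma_m$-equivariant $C_0(Z)$-algebra, where $Z$ is a second countable locally compact $\Gamma_m$-space with a continuous equivariant map $\xi:Z\to\ca{A}_n$.
\end{dfn}

Such a $P$ is a $C(X)$-algebra through $\hol\circ\xi$. The map $\xi$ trivializes the pull-back of the principal bundle to $Z$, so $C_0(Z)\otimes_XA^\flat\cong C_0(Z,A)$ for $A$ of order $n$. Tensoring with $P$ over $Z$ gives an equivariant isomorphism
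\begin{equation}\label{untwist}
P\otimes_XA^\flat\cong P\otimes A,\qquad p\otimes f\mapsto p\cdot(f\circ\xi).
\end{equation}
The same holds for Hilbert modules.

\subsection{The problem}

\begin{dfn}
A {\bf twist} $\tau$ is a strongly continuous projective unitary representation $H_\tau$ of the group of loops of Sobolev class $3/4$. It defines central extensions $\Gamma_n^\tau$. The group $KK^\tau_{LG}(A,B)$ is defined by modules with a $\Gamma_n^\tau$-action in which the centre acts by scalars.
\end{dfn}

Positive energy representations are twists, as are their duals and tensor products (see \cite{PS} and \cite[Section 3]{Loi}). Indeed, on the loops in a one-parameter subgroup a positive energy representation is a Fock representation, which is continuous in Sobolev class $1/2$. A loop of class $3/4$ near $1$ is a product of $\dim G$ such loops, depending continuously on it.

Put $\ca{K}_\tau=\ca{K}(H_\tau^*)$. Tensoring modules with $H_\tau^*$ identifies $KK^\tau_{LG}(A,B)$ with $KK_{LG}(\ca{K}_\tau\otimes A,B)$.

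\begin{dfn}
A {\bf proper $LG$-space} is a fibre product $\ca{M}=N\times_XL\g^*$, where $N$ is a closed Riemannian $G$-manifold with a smooth equivariant map $\phi:N\to X$. Its twisted $K$-theory is
$$RK^\tau_{LG}(\ca{M})=\RKK_G(N;\phi^*\ca{K}_\tau^\flat,C(N)).$$
\end{dfn}

Here $N=\ca{M}/\Omega G$. The proper $LT$-spaces of \cite{T1} are of this form, and so are Hamiltonian $LG$-spaces with proper moment map \cite{AMM}. Let $\ca{L}$ be a $\tau$-twisted equivariant Hermitian vector bundle on $\ca{M}$, of finite rank and finite order. Then $(H_\tau^*\otimes\ca{L})/\Omega G$ is a Hilbert bundle on $N$, and $\phi^*\ca{K}_\tau^\flat$ acts on it by compact operators. With the zero operator it defines a class $[\ca{L}]\in RK^\tau_{LG}(\ca{M})$.

\section{The HKT algebra}

We use the description by functions, as in \cite{HK,GWY}. Let $V$ be a separable real Hilbert space. Let $Z(V)=V\times[0,\infty)$, with the coarsest topology in which $(y,u)\mapsto y$ is weakly continuous and $\varrho(y,u)=|y|^2+u^2$ is continuous. The sets $\{\varrho\le R\}$ are compact and metrizable, so $Z(V)$ is locally compact and second countable. Define the Clifford element by
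$$C(y,u)=y+ue_0\in\Cliff(V\oplus\bb{R}e_0).$$

\begin{dfn}
The {\bf HKT algebra} $\SC(V)$ is the closed span, in the supremum norm, of the functions $\varphi w$ and $\varphi Cw$ on $Z(V)$, where $\varphi\in C_c(Z(V))$ and $w\in\Cliff(V)$. The Bott homomorphism $\beta_0:\Sg\to\SC(V)$ is $f\mapsto f(C)$.
\end{dfn}

This is an algebra because $C^2=\varrho$ and $[C,v]=2\langle y,v\rangle$ for $v\in V$. For a finite-dimensional subspace $V'$, let $y'$ be the projection of $y$ to $V'$. The map $f\otimes h\mapsto f(C-y')h(y')$ embeds $\Sg\otimes Cl(V')$ in $\SC(V)$, and the union of the images is dense by the Stone-Weierstrass theorem. So $\SC(V)$ is the inductive limit of \cite{HKT}. It is a nuclear $C_0(Z(V))$-algebra.

\begin{lem}\label{action}
Let a topological group act on $V$ by affine maps $y\mapsto L_gy+v_g$, and let $O$ be a strongly continuous orthogonal representation on $V$. Suppose that $L_g-O_g$ is compact, and that $\|L_g-O_g\|\to0$ and $v_g\to0$ as $g\to1$. Then the formulas
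$$g(y,u)=(gy,u),\qquad(gp)(z)=O_g\bigl(p(g^{-1}z)\bigr)$$
define continuous actions on $Z(V)$ and $\SC(V)$.
\end{lem}
\begin{proof}
The operator $L_g^*L_g-1$ is compact. Hence $|gy|^2-|y|^2$ is weakly continuous on bounded sets, and it tends to $0$ uniformly on them as $g\to1$. So the action on $Z(V)$ is continuous. Next, $g(C)-C=(O_gL_g^{-1}-1)y-O_gL_g^{-1}v_g$ is an affine function of $y$ with compact linear part. It is therefore a norm-continuous map $Z(V)\to\Cliff(V)$, and it tends to $0$ uniformly on compact sets as $g\to1$. The assertion follows on the spanning elements.
\end{proof}

Let $H=L^2(S^1,\g)$. By Lemma \ref{action}, the gauge action makes $\SC(H)$ an $LG$-algebra of order $1$. The same formula defines an action of the path group $C^1([0,2\pi],G)$.

\begin{lem}\label{G Bott}
$\beta_0:\Sg\to\SC(H)$ is a $KK_G$-equivalence.
\end{lem}
\begin{proof}
Let $H_l$ be the span of the Fourier modes of degree at most $l$. By Lemma \ref{finite Bott}, all the maps $\Sg\to\Sg\otimes Cl(H_l)$ are $KK_G$-equivalences. Restriction to $H_l$, followed by the trace-preserving conditional expectation on Clifford algebras, is an even $G$-equivariant conditional expectation of $\SC(H)$ onto $\Sg\otimes Cl(H_l)$. Hence the inductive system is admissible, and $KK_G(\SC(H),B)$ is computed by the Milnor sequence \cite[Section 2.4]{MN}. The inverse system there is constant, so $\beta_0^*$ is bijective for every $B$.
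\end{proof}

\section{Two Kasparov modules and the reduction theorem}

The aim of this section is the following Dirac-dual Dirac statement, and its consequence Theorem \ref{reduction}.

\begin{thm}\label{DdD}
For every $n\ge1$ there are an $LG$-algebra $P$ lying over $\ca{A}_n$ and classes $\beta\in KK_{LG}(\bb{C},P)$ and $d\in KK_{LG}(P,\bb{C})$ with $\beta\otimes_Pd=1$.
\end{thm}

\subsection{Sobolev metrics}

Put $s=n+2$ and $m=n+5$. Let $V=L^2(S^1,\g\otimes\bb{C})$, regarded as a real Hilbert space, and let $J$ be multiplication by $i$. For $t\ge1$ put $\Lambda_t=(t^2-d^2/d\theta^2)^{1/2}$, and let $V^\sigma$ be the Sobolev space of class $\sigma$. The group $\Gamma_m$ acts on $V^n$ by $g\cdot x=O_gx+e_g$, where $O_g=\Ad_g$. The operator $J$ commutes with $O_g$ and with $\Lambda_t$. Put
$$R^\sigma_t(g)=O_g\Lambda_t^\sigma O_g^{-1}\Lambda_t^{-\sigma}-1,\qquad|g|=\|\Ad_{g^{-1}}-1\|_{C^m}+\|g^{-1}g'\|_{C^{m-1}}.$$
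We write $\|\cdot\|_2$ for the Hilbert-Schmidt norm, and $c_0$ for constants depending only on $n$ and $G$.

\begin{lem}\label{HS}
For $|\sigma|\le n+3$ we have $\|R^\sigma_t(g)\Lambda_t^{1/4}\|_2\le c_0t^{-1/4}|g|$. For $0\le\sigma\le n+3$ we have $|\Lambda_t^\sigma O_g^{-1}e_g|\le c_0t^\sigma|g|$.
\end{lem}
\begin{proof}
Let $M=\Ad_{g^{-1}}-1$ and $\ell_j=(t^2+j^2)^{1/2}$. In the Fourier basis, $O_g^{-1}R^\sigma_t(g)\Lambda_t^{1/4}$ has matrix entries $\widehat M(j-k)\bigl((\ell_j/\ell_k)^\sigma-1\bigr)\ell_k^{1/4}$. We have $|\ell_j-\ell_k|\le|j-k|$ and $(\ell_j/\ell_k)^{\pm1}\le1+|j-k|$. By the mean value theorem,
$$|(\ell_j/\ell_k)^\sigma-1|\le|\sigma|(1+|j-k|)^{|\sigma|+2}\ell_k^{-1}.$$
So the square of the Hilbert-Schmidt norm is at most $c_0\|M\|_{C^m}^2\sum_k\ell_k^{-3/2}$, and the last sum is at most $c_0t^{-1/2}$. The second estimate follows from $O_g^{-1}e_g=-g^{-1}g'$ and $\Lambda_t\le t\Lambda_1$.
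\end{proof}

Identify $V^n$ with $V$ by $y=\Lambda_1^nx$. The linear part of the action becomes $L_g=\Lambda_1^nO_g\Lambda_1^{-n}$, and $L_g-O_g=O_gR_1^n(g^{-1})$. By Lemmas \ref{action} and \ref{HS},
$$P_0:=\SC(V)$$
is an $LG$-algebra of order $m$. The embedding of $V^n$ in the $C^{n-1}$ functions is compact, so $\xi_0(y,u)=\mathrm{Re}\,x$ is a continuous equivariant map $Z(V)\to\ca{A}_n$.

\subsection{Bott element}

Put $C_t=\Lambda_t^nx+ue_0$ and $W_t=\bt(t^{-n-1}C_t)$, so that $C_1=C$.

\begin{dfn-thm}\label{Bott}
The family $(W_t)$ on the module $P_0$ satisfies the hypotheses of Lemma \ref{patch}. The resulting class $\beta^0\in KK_{LG}(\bb{C},P_0)$ is called the {\bf Bott element}.
\end{dfn-thm}
\begin{proof}
We have $C_t-C=(\Lambda_t^n\Lambda_1^{-n}-1)y$, where the operator is compact. So $C_t^2$ is a continuous function on $Z(V)$, and $C_t^2\ge\varrho$. Hence $W_t$ is a multiplier of $P_0$ with $1-W_t^2\in C_0(Z(V))\subseteq P_0$. It is clearly $G$-invariant.

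For vectors $v,v'$ in a Euclidean space we have $|\bt(v)-\bt(v')|\le2|v-v'|/\langle|v|\rangle$. This gives norm-continuity in $t$. Since
$$g(C_t)-C_t=R^n_t(g)\Lambda_t^nx-O_g\Lambda_t^nO_g^{-1}e_g,$$
it also gives $\|g(W_t)-W_t\|\le c_0t^{-1/4}|g|$, by Lemma \ref{HS}.
\end{proof}

\subsection{Dirac element}

Choose a real orthonormal basis $(e_k)_{k\ge1}$ of $V$ with $\Lambda_te_k=\lambda_ke_k$ and $Je_{2k-1}=e_{2k}$. The eigenvalues $\lambda_k=\lambda_k(t)\ge1$ grow linearly in $k$. Let $\mu_t$ be the Gaussian measure on $V^n$ for which the functions $z_k=\langle\Lambda_t^se_k,x\rangle$ are independent with density $\pi^{-1/2}e^{-z^2}$. It exists because $\sum\lambda_k^{2n-2s}<\infty$, and its Cameron-Martin space is $V^s$.

By the theorems of Feldman-H\'ajek and Cameron-Martin \cite{Bog}, the class of a Gaussian measure is preserved by translations in the Cameron-Martin space, and by invertible linear maps which differ on that space from an orthogonal map by a Hilbert-Schmidt operator. So the $\mu_t$ are mutually equivalent, and they are quasi-invariant under $\Gamma_m$ by Lemma \ref{HS}.

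Let $\mathscr{L}$ be the Hilbert space of half-densities of this measure class, so that $\mathscr{L}\cong L^2(\mu_t)$ for each $t$. Put
$$\ca{H}=\mathscr{L}\otimes\textstyle\bigwedge(V\otimes_{\bb{R}}\bb{C}).$$
An element $g\in\Gamma_m$ acts on $\ca{H}$ by a unitary $U_g$, namely by push-forward of half-densities and by $\bigwedge O_g$. Let $\psi^*(v)$ be exterior multiplication by $v$ and $\psi(v)$ its adjoint. Put $c=\psi^*-\psi$ and $\hat c=\psi^*+\psi$.

The algebra $P_0$ acts on $\ca{H}$ by multiplication operators: we restrict a function to $u=0$, and let $v\in V$ act by $\hat c(Jv)$. This representation $\pi$ is non-degenerate, and it is covariant because $J$ commutes with $O_g$.

Fix $t$. Let $\partial_k$ be the skew-adjoint generator of translations along $\Lambda_t^{-s}e_k$, and put $a_k=(z_k+\partial_k)/\sqrt2$. Let $\mathscr{D}_t$ be the algebraic Fock space, generated from the vacuum $\sqrt{\mu_t}\otimes1$ by the $a_k^*$ and $\psi^*(e_k)$. On $\mathscr{D}_t$ define
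$$Q_t=\sum_k\lambda_k^{1/4}\bigl(c(e_k)\partial_k+\hat c(e_k)z_k\bigr)=\sqrt2\sum_k\lambda_k^{1/4}\bigl(\psi^*(e_k)a_k+\psi(e_k)a_k^*\bigr).$$
The sum is finite on each vector, and
$$Q_t^2=2\sum_k\lambda_k^{1/2}\bigl(a_k^*a_k+\psi^*(e_k)\psi(e_k)\bigr).$$
Hence $Q_t$ is essentially self-adjoint with compact resolvent, its kernel is spanned by the vacuum, and $Q_t^2\ge\ca{N}:=\sum a_k^*a_k$. We write $Q_t^{(l)}$ for the sum of the first $l$ terms.

For Hilbert-Schmidt operators $S_1,S_2$ on $V$ and $w\in V$, put
$$Y(S_1,S_2,w)=\sum_j\bigl(c(S_1e_j)\partial_j+\hat c(S_2e_j)z_j\bigr)+\hat c(w).$$
Apart from $\hat c(w)$, this is a combination of operators $\sum_j\psi^\sharp(Se_j)a_j$ and their adjoints, where $S=S_2\pm S_1$ and $\psi^\sharp$ is $\psi$ or $\psi^*$. The Cauchy-Schwarz inequality gives $\|\sum_j\psi^\sharp(Se_j)a_j\Psi\|\le\|S\|_2\|\ca{N}^{1/2}\Psi\|$. The adjoints raise $\ca{N}$ by one, so they obey the same bound with $\ca{N}+1$. Therefore
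\begin{equation}\label{Ybound}
\|Y(S_1,S_2,w)\Psi\|\le c_0(\|S_1\|_2+\|S_2\|_2)\|\langle Q_t\rangle\Psi\|+|w|\,\|\Psi\|.
\end{equation}

\begin{lem}\label{covariance}
If $t^{-1/4}|g|$ is small enough, then $U_gQ_tU_g^{-1}=Q_t+Y(S_1,S_2,w)$ as self-adjoint operators, where
$$S_1=R_t^{1/4-s}(g)\Lambda_t^{1/4},\qquad S_2=R_t^{1/4+s}(g)\Lambda_t^{1/4},\qquad w=-O_g\Lambda_t^{1/4+s}O_g^{-1}e_g.$$
If $t'$ is close to $t$, then $Q_{t'}=Q_t+Y(S_1',S_2',0)$, where $\|S_i'\|_2\to0$ as $t'\to t$.
\end{lem}
\begin{proof}
Write $Y=Y(S_1,S_2,w)$, $O=O_g$ and $\omega=\Lambda_t^{1/4}$. By \eqref{Ybound}, Lemma \ref{HS} and the Kato-Rellich theorem, $Q_t+Y$ is self-adjoint with core $\mathscr{D}_t$.

Conjugation by $U_g$ replaces $c(v)$ by $c(Ov)$, $\hat c(v)$ by $\hat c(Ov)$, translation along $h$ by translation along $Oh$, and $\langle v,x\rangle$ by $\langle v,O^{-1}(x-e_g)\rangle$. Let $\Pi_l$ be the projection onto the span of $e_1,\dots,e_l$, and let $\Pi_l'=O\Pi_lO^{-1}$. Expanding in the $\partial_j$ and $z_j$, we find on $\mathscr{D}_t$ that
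$$U_gQ_t^{(l)}U_g^{-1}=\sqrt2\sum_j\bigl(\psi^*(\Pi_l'\omega e_j)a_j+\psi(\Pi_l'\omega e_j)a_j^*\bigr)+Y(\Pi_l'S_1,\Pi_l'S_2,\Pi_l'w).$$
Apply this to $\Phi\in\mathscr{D}_t$ and let $l\to\infty$. The last term tends to $Y\Phi$ by \eqref{Ybound}. The sum involving $a_j$ is finite, and it converges termwise. The sum involving $a_j^*$ equals the finite sum $\sum_i\psi(e_i)a^*(\omega\Pi_l'e_i)\Phi$, where $a^*(v)=\sum_j\langle v,e_j\rangle a_j^*$. Here
$$\omega\Pi_l'e_i=(\omega O\omega^{-1})\Pi_l(\omega O^{-1}e_i)\to\omega e_i.$$
Thus $U_gQ_t^{(l)}U_g^{-1}\Phi\to(Q_t+Y)\Phi$. For $\Psi\in\mathscr{D}_t$ we have $Q_t^{(l)}\Psi=Q_t\Psi$ for large $l$, and so
$$\langle(Q_t+Y)\Phi,U_g\Psi\rangle=\lim_l\langle\Phi,U_gQ_t^{(l)}\Psi\rangle=\langle\Phi,U_gQ_t\Psi\rangle.$$
Hence $U_gQ_tU_g^{-1}\subseteq(Q_t+Y)^*=Q_t+Y$. Both operators are self-adjoint, so they are equal.

For the second assertion, put $S_1'=\Lambda_{t'}^{1/4-s}\Lambda_t^s-\omega$ and $S_2'=\Lambda_{t'}^{1/4+s}\Lambda_t^{-s}-\omega$. These operators are diagonal, with entries $O(|t-t'|\lambda_k^{-7/4})$. We have $Q_{t'}^{(l)}=Q_t^{(l)}+Y(\Pi_lS_1',\Pi_lS_2',0)$, and the same argument applies with $\Psi\in\mathscr{D}_{t'}$.
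\end{proof}

\begin{lem}\label{commutators}
$\bt(\varepsilon Q_t)$ commutes modulo compact operators with $\pi(P_0)$ and with $\pi(\bt(C))$, for every $\varepsilon>0$.
\end{lem}
\begin{proof}
The resolvent of $Q_t$ is compact. By \cite{BJ}, it suffices to find operators which preserve $\dom(Q_t)$, have bounded commutators with $Q_t$, and generate a $C^*$-algebra containing the given ones. We take $\pi(\bt(C))$ and the operators $\varphi(z_1,\dots,z_l)\pi(w)$, where $l$ is even, $\varphi\in C_c^\infty(\bb{R}^l)$ and $w$ lies in the Clifford algebra of $e_1,\dots,e_l$. The latter clearly have the required properties.

We have $\pi(C)=\sum_k\nu_kz_k\hat c(Je_k)$ with $\nu_k=\lambda_k(1)^n\lambda_k(t)^{-s}=O(\lambda_k^{-2})$. Let $C^{(l)}$ be the sum of the first $l$ terms, with $l$ even. Then
$$[Q_t,C^{(l)}]=\sum_{k\le l}\lambda_k^{1/4}\nu_kc(e_k)\hat c(Je_k)+2\sum_{j,k\le l}\lambda_j^{1/4}\nu_kz_jz_k\langle e_j,Je_k\rangle.$$
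The second sum vanishes, since $J$ is skew and commutes with $\Lambda_t$. The first has norm at most $M=\sum_k\lambda_k^{1/4}\nu_k<\infty$. For real $r\ne0$,
$$Q_t(C^{(l)}+ir)^{-1}+(C^{(l)}-ir)^{-1}Q_t=(C^{(l)}-ir)^{-1}[Q_t,C^{(l)}](C^{(l)}+ir)^{-1},$$
which has norm at most $M/r^2$. By \eqref{integral}, $\|[Q_t,\bt(C^{(l)})]\|\le M$. The operators $\bt(C^{(l)})$ preserve $\dom(Q_t)$ and converge strongly to $\pi(\bt(C))$. Since $Q_t$ is closed, the limit preserves $\dom(Q_t)$ and has a bounded commutator with $Q_t$.
\end{proof}

\begin{dfn-thm}\label{Dirac}
The representation $U$ is strongly continuous, and the family $F_t=\bt(t^{-s-1}Q_t)$ satisfies the hypotheses of Lemma \ref{patch}. The resulting class $d^0\in KK_{LG}(P_0,\bb{C})$ is called the {\bf Dirac element}.
\end{dfn-thm}
\begin{proof}
By Lemma \ref{HS} and \eqref{Ybound}, the operator $Y$ of Lemma \ref{covariance} satisfies
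$$\|t^{-s-1}Y\langle t^{-s-1}Q_t\rangle^{-1}\|\le c_0|g|(t^{-1/4}+t^{-3/4}).$$
Lemma \ref{Riesz} gives $\|g(F_t)-F_t\|\le c_0t^{-1/4}|g|$ whenever the right side is small. The same two lemmas give norm-continuity in $t$. Constant loops commute with $\Lambda_t$, so $F_t$ is $G$-invariant. Compactness of $F_t^2-1$ is clear, and the commutators are compact by Lemma \ref{commutators}.

As $g\to1$ we have $g(F_1)\to F_1$ in norm, so the projections onto the kernels converge. The kernels are spanned by the positive unit half-densities $U_g\sqrt{\mu_1}$ and $\sqrt{\mu_1}$. Hence $U_g\sqrt{\mu_1}\to\sqrt{\mu_1}$. By dominated convergence, $U_g(f\sqrt{\mu_1})\to f\sqrt{\mu_1}$ for every bounded continuous $f$. This proves strong continuity.
\end{proof}

\subsection{The product of the two elements}

\begin{proof}[Proof of Theorem \ref{DdD}]
Put $\gamma=\beta^0\otimes d^0\in KK_{LG}(\bb{C},\bb{C})$. Its restriction to $G$ is the product of $(P_0,\bt(C))$ and $(\ca{H},F_1)$. We have $P_0\otimes_{P_0}\ca{H}=\ca{H}$. By Lemma \ref{commutators}, $F_1$ is an $F_1$-connection on this space and $[\pi(\bt(C)),F_1]$ is compact. So the product is $(\ca{H},F_1)$. The kernel of $F_1$ is spanned by the vacuum, which is even and $G$-invariant. Thus $\gamma|_G=1$.

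For $v\in[0,1]$ define an endomorphism of each $\Gamma_k$ by
$$\rho_v(g)(\theta)=g(2\pi v\sin\theta).$$
Letting $g$ act at the parameter $v$ through $\rho_v(g)$ gives a homotopy between $\rho_1^*\gamma$ and $\rho_0^*\gamma$. Since $\rho_0(g)$ is the constant loop $g(0)$, we get $\rho_1^*\gamma=1$. Put
$$P=\rho_1^*P_0,\qquad\beta=\rho_1^*\beta^0,\qquad d=\rho_1^*d^0.$$
Then $\beta\otimes d=1$.

It remains to see that $P$ lies over $\ca{A}_n$. The map $\theta\mapsto2\pi\sin\theta$ is a diffeomorphism from $(-\pi/2,\pi/2)$ onto $(-2\pi,2\pi)$. It transports a connection $a\in\ca{A}_n$, regarded as a $1$-form, to a connection $\tilde a$ on $(-2\pi,2\pi)$. Under this transport, the action of $\rho_1(g)$ becomes the gauge action of the periodic function $g$. Choose $\chi_0\in C_c^\infty(-2\pi,2\pi)$ with $\sum_j\chi_0(\theta+2\pi j)=1$, and put
$$\varpi(a)(\theta)=\sum_j(\chi_0\tilde a)(\theta+2\pi j).$$
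Gauge transformations are affine, so $\varpi(\rho_1(g)\cdot a)=g\cdot\varpi(a)$. We take $\xi=\varpi\circ\xi_0$.
\end{proof}

\subsection{The reduction theorem}

\begin{thm}\label{reduction}
The map $\flat:KK_{LG}(A,B)\to\RKK_G(X;A^\flat,B^\flat)$ is an isomorphism for all $LG$-algebras $A$ and $B$.
\end{thm}
\begin{proof}
Let $A$ and $B$ be of order $n$, and take $P,Z,\xi,\beta,d$ from Theorem \ref{DdD}. Represent $y\in\RKK_G(X;A^\flat,B^\flat)$ by a module with a $G$-invariant operator, let $LG$ act on it through $g\mapsto g(0)$, and tensor it with $P$ over $X$. By \eqref{untwist} this gives a class $\xi^*y\in KK_{LG}(P\otimes A,P\otimes B)$. Define
$$\Theta_n(y)=(\beta\otimes1_A)\otimes\xi^*y\otimes(d\otimes1_B)\in KK_{LG}(A,B).$$

Let $x=[(E,F)]$ be of order $n$. Under $P\otimes_XE^\flat\cong P\otimes E$, the operator $1\otimes F^\flat$ becomes the family $z\mapsto F_{\xi(z)}$. This is a locally compact perturbation of $1\otimes F$, so $\xi^*(x^\flat)=1_P\otimes x$. By commutativity of the exterior product,
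$$\Theta_n(x^\flat)=(\beta\otimes d)\otimes x=x.$$
Every class is of order $n$ for some $n$, so $\flat$ is injective.

For surjectivity we claim that
\begin{equation}\label{swap}
(\xi^*y)^\flat=1_{P^\flat}\otimes_Xy.
\end{equation}
Let $k\ge n$ be an order of $P$. The algebra $P^\flat$ is an algebra over $Z^\flat=(\ca{A}_k\times Z)/\Omega_k$. This space is a fibre bundle over $X$ with fibre $Z$, so it is locally compact. The map
$$\eta:\ca{A}_k\times Z\times[0,1]\to\ca{A}_n,\qquad\eta(a,z,v)=(1-v)a+v\xi(z),$$
is $\Gamma_k$-equivariant. Hence $\hol\circ\eta$ descends to a $G$-map $h:Z^\flat\times[0,1]\to X$. The map $f\mapsto f\circ\eta$ identifies the pull-back of the bundle $A^\flat$ along $h$ with its pull-back along the bundle projection, and similarly for $B^\flat$. So, pulling $y$ back along $h$ and tensoring with $P^\flat$ over $Z^\flat$, we obtain a $C(X)$-linear $G$-equivariant homotopy of Kasparov $(P^\flat\otimes_XA^\flat,P^\flat\otimes_XB^\flat)$-modules. At $v=0$ it represents $1_{P^\flat}\otimes_Xy$. At $v=1$ it represents $(\xi^*y)^\flat$, because the operator of $\xi^*y$ is invariant and hence is its own lift. This proves \eqref{swap}.

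The exterior product over $X$ is commutative \cite[Proposition 2.21]{Kas88}. Therefore
$$\Theta_n(y)^\flat=(\beta^\flat\otimes_X1)\otimes(1_{P^\flat}\otimes_Xy)\otimes(d^\flat\otimes_X1)=(\beta\otimes d)^\flat\otimes_Xy=y.\qedhere$$
\end{proof}

\section{Three $KK$-elements and the index theorem}

\subsection{The function algebra of $\ca{M}$}

We return to $H=L^2(S^1,\g)$. For $x$ in a bounded subset of $H$, the paths $p_x$ are bounded in Sobolev class $1$, so they are precompact in class $3/4$. If $x_i\to x$ weakly, every limit point of $(p_{x_i})$ solves $p'=-xp$. Hence $x\mapsto p_x$ is continuous on $Z(H)$ with values in paths of class $3/4$. In particular, $\SC(H)$ is a $C(X)$-algebra through $\hol$.

Moreover, each $f\in\ca{K}_\tau^\flat$ extends to a continuous function on $Z(H)$ by $f(x)=(p_xp_a^{-1})(f(a))$, where $a$ is a smooth connection with $\hol(a)=\hol(x)$. The argument for \eqref{untwist} then gives
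\begin{equation}\label{untwist2}
\SC(H)\otimes_X\ca{K}_\tau^\flat\cong\SC(H)\otimes\ca{K}_\tau.
\end{equation}

\begin{dfn}
For a nuclear $G$-$C(X)$-algebra $D$, put
$$\Ind(D)=D\otimes_X\SC(H)\otimes\Cliff(\g).$$
This is a functor from $\RKK_G(X;\cdot,\cdot)$ to $KK_{LG}$. For a proper $LG$-space, put $\SC(\ca{M})=\Ind(Cl(N))$.
\end{dfn}

The factor $\Cliff(\g)$ reflects the stable isomorphism $T\ca{M}\oplus\g\cong TN\oplus H$. For $G=T$, the algebra $\SC(\ca{M})$ is that of \cite{T1}, up to a matrix factor and the choice of a flat metric on the loops of mean zero. We use the $L^2$-metric because it remains invariant when $G$ is non-abelian.

The action of the path group gives a $G$-equivariant $C(X)$-linear isomorphism
\begin{equation}\label{trivial}
\SC(H)^\flat\cong C(X)\otimes\SC(H),\qquad f\mapsto\bigl(\hol(a)\mapsto p_a^{-1}(f(a))\bigr).
\end{equation}

\begin{dfn-thm}[Bott periodicity]\label{loop Bott}
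The homomorphisms $f\mapsto f(C-a)$, for $a\in\ca{A}_1$, define the local Bott homomorphism $C(X)\otimes\Sg\to\SC(H)^\flat$. It is the reduction of a unique class $[\beta_H]\in KK_{LG}(\Sg,\SC(H))$, and this class is invertible.
\end{dfn-thm}
\begin{proof}
Since $p_a\cdot0=a$, the isomorphism \eqref{trivial} turns the local Bott homomorphism into $1\otimes\beta_0$. Apply Lemma \ref{G Bott} and Theorem \ref{reduction}.
\end{proof}

For a free, proper and cocompact action in finite dimensions, the equivariant $K$-homology of a space is the $K$-homology of its quotient. The next result is the analogue for $\Omega G$.

\begin{pro}\label{induction}
For every nuclear $G$-$C(X)$-algebra $D$ and every $G$-algebra $B$ there is an isomorphism
$$I:KK_G(D\otimes\Sg,B)\to KK_{LG}(\Ind(D),B).$$
It is natural for $\RKK_G(X;\cdot,\cdot)$-morphisms in $D$ and for $KK_G$-morphisms in $B$.
\end{pro}
\begin{proof}
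We have $B^\flat=C(X)\otimes B$, and $Cl(X)=C(X)\otimes\Cliff(\g)$ by left translation. Theorem \ref{reduction} and Fact \ref{duality} give
$$KK_{LG}(\Ind(D),B)\cong KK_G(\Ind(D)^\flat\otimes\Cliff(\g),B).$$

The algebra $\SC(H)^\flat$ has a second $C(X)$-structure, coming from $\hol:Z(H)\to X$. The based loops act trivially on $D$, so $\Ind(D)^\flat=D\otimes_X\SC(H)^\flat\otimes\Cliff(\g)$, where the tensor product uses the second structure. Under \eqref{trivial}, this structure is given by the map $X\times Z(H)\to X$, $(h,z)\mapsto h\,\hol(z)$, because $\hol(p_a\cdot x)=\hol(a)\hol(x)$. The $G$-homeomorphism $(h,z)\mapsto(h\,\hol(z),z)$ induces an automorphism of $C(X)\otimes\SC(H)$ which turns the second structure into the first. Hence, as $G$-algebras,
$$\Ind(D)^\flat\cong D\otimes\SC(H)\otimes\Cliff(\g).$$
Finally, $\Cliff(\g)\otimes\Cliff(\g)$ is equivariantly Morita equivalent to $\bb{C}$ through $\bigwedge(\g\otimes\bb{C})$, and $\SC(H)$ is $KK_G$-equivalent to $\Sg$ by Lemma \ref{G Bott}.

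The isomorphisms of Theorem \ref{reduction} and Fact \ref{duality} are natural. The remaining identifications do not involve $D$ or $B$, and they take $\Ind(y)^\flat$ to $y\otimes1$ for a morphism $y$. So $I$ is natural.
\end{proof}

\subsection{The $KK$-theoretical index theorem}

Put $D_\tau=\phi^*\ca{K}_\tau^\flat\otimes_NCl(N)$. By \eqref{untwist2}, $\Ind(D_\tau)\cong\ca{K}_\tau\otimes\SC(\ca{M})$.

For a twisted bundle $\ca{L}$, let $[D_{\ca{L}}]\in KK_G(D_\tau,\bb{C})$ be the class of the operator $d+d^*$ of $N$ coupled to the Hilbert bundle $(H_\tau^*\otimes\ca{L})/\Omega G$. It is represented by gluing copies of $\bt(d+d^*)$ in local trivializations with a partition of unity, and averaging over $G$. Operators on such Hilbert bundles are the substitutes for Dirac operators on $\ca{M}$ in \cite{Mei,Son,Loi}.

\begin{dfn}
$(1)$ The {\bf Dirac element} of $\ca{M}$ is $[d_{\ca{M}}]=I([d_N]\otimes1_{\Sg})\in KK_{LG}(\SC(\ca{M}),\Sg)$.

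$(2)$ The {\bf Clifford symbol element} of $\sigma\in RK^\tau_{LG}(\ca{M})$ is
$$\widetilde\sigma=\Ind(\sigma\otimes_N1_{Cl(N)})\in KK^\tau_{LG}(\SC(\ca{M}),\SC(\ca{M})).$$

$(3)$ The {\bf index element} of $\ca{L}$ is $[\ca{D}_{\ca{L}}]=I([D_{\ca{L}}]\otimes1_{\Sg})\in KK^\tau_{LG}(\SC(\ca{M}),\Sg)$.
\end{dfn}

As in \cite{T1}, the symbol element of $[\ca{L}]$ is represented by a bimodule with the zero operator.

\begin{thm}\label{main}
We have $[\ca{D}_{\ca{L}}]=\widetilde{[\ca{L}]}\otimes_{\SC(\ca{M})}[d_{\ca{M}}]$. The map $\sigma\otimes e\mapsto\widetilde\sigma\otimes[d_{\ca{M}}]\otimes e$ is an isomorphism
$$RK^\tau_{LG}(\ca{M})\otimes KK(\Sg,\Sg)\to KK^\tau_{LG}(\SC(\ca{M}),\Sg).$$
\end{thm}
\begin{proof}
Put $\delta(\sigma)=(\sigma\otimes_N1)\otimes[d_N]\in KK_G(D_\tau,\bb{C})$. By naturality of $I$,
$$\widetilde\sigma\otimes[d_{\ca{M}}]\otimes e=I(\delta(\sigma)\otimes e).$$
The operator defining $[D_{\ca{L}}]$ is a connection for $\bt(d+d^*)$, and $[\ca{L}]$ has the zero operator. So $[D_{\ca{L}}]=\delta([\ca{L}])$, which proves the first assertion.

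The map $\delta$ is bijective by Fact \ref{duality}. The exterior product $KK_G(D_\tau,\bb{C})\otimes KK(\Sg,\Sg)\to KK_G(D_\tau\otimes\Sg,\Sg)$ is bijective by Lemma \ref{finite Bott}. The map $I$ is bijective by Proposition \ref{induction}. This proves the second assertion.
\end{proof}

\section{Assembly maps}

Let $G$ be simple and simply connected, with dual Coxeter number $h^\vee$. Let $R_k(G)$ be the Verlinde ring of positive energy representations of level $k\ge0$, and let $\tau$ be of level $k+h^\vee$. In this section all twisted groups are taken in degree $\dim G$.

\begin{fact}[{\cite[Section 3 and Theorem 3.43]{FHT}}]\label{FHT}
Let $E$ be an irreducible positive energy representation of level $k$, and let $S$ be the spin representation of $LG$. There is a $\tau$-twisted equivariant family of self-adjoint Dirac operators $D_a$ on $E\otimes S$, parametrized by connections. They have compact resolvent, and $D_a-D_0$ is a constant multiple of Clifford multiplication by $a$. The family defines an isomorphism
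$$\mathrm{FHT}:R_k(G)\to K_G^{\tau+\dim G}(G)=RK^\tau_{LG}(L\g^*).$$
\end{fact}

The operator $g(D_0)-D_0=D_{g\cdot0}-D_0$ is bounded, and it is continuous in $g$ for the $C^1$-topology. So $(E\otimes S,\bt(D_0))$ is a twisted Kasparov module of finite order. We call the resulting map
$$\mathrm{Dind}:R_k(G)\to KK^\tau_{LG}(\bb{C},\bb{C})$$
{\bf Dirac induction}. For $x\in KK^\tau_{LG}(\SC(H),\Sg)$, let $\mathrm{PD}(x)=[\beta_H]^\flat\otimes x^\flat$ be its product with the local Bott element. By Lemma \ref{finite Bott}, it lies in $RK^\tau_{LG}(L\g^*)\otimes KK(\Sg,\Sg)$.

\begin{thm}\label{verlinde}
Dirac induction is an isomorphism $R_k(G)\cong KK^\tau_{LG}(\bb{C},\bb{C})$. The {\bf assembly map}
$$\mu:KK^\tau_{LG}(\SC(H),\Sg)\to R_k(G)\otimes KK(\Sg,\Sg),\qquad\mu(x)=\mathrm{Dind}^{-1}([\beta_H]\otimes x),$$
is an isomorphism, and $\mathrm{FHT}\circ\mu=\mathrm{PD}$.
\end{thm}
\begin{proof}
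The family $(\bt(D_a))_a$ is equivariant and norm-continuous, and its members are compact perturbations of $\bt(D_0)$. So it is a lift, and $\flat\circ\mathrm{Dind}=\mathrm{FHT}$. Theorem \ref{reduction} and Fact \ref{FHT} show that $\mathrm{Dind}$ is bijective. The class $[\beta_H]$ is invertible by Definition-Theorem \ref{loop Bott}, so $\mu$ is bijective. Finally, $\mathrm{FHT}(\mu(x))=([\beta_H]\otimes x)^\flat=\mathrm{PD}(x)$.
\end{proof}

\begin{rmk}
The target of $\mu$ is the group of positive energy representations itself. It takes the place of the $K$-theory of a twisted group $C^*$-algebra.
\end{rmk}

\section{The condition on the order}

In this section $G=T$. Let $KK^\infty_{LT}$ be defined with actions and modules which are only continuous for the $C^\infty$-topology. The map $\flat$ is defined as before, using smooth connections.

Write a loop locally as $g=e^{if}$, and put $\chi_j(g)=\exp(if^{(j)}(0))$ for $j\ge1$. Let $LT$ act on the infinite torus $T^{\bb{N}}$ by translation by $(\chi_j(g))_j$, and put $A=C(T^{\bb{N}})$. This action is continuous for the $C^\infty$-topology.

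\begin{thm}\label{sharp}
The map $\flat:KK^\infty_{LT}(A,\bb{C})\to\RKK_T(X;A^\flat,C(X))$ is not surjective.
\end{thm}
\begin{proof}
Send a smooth connection $i\alpha$ to the point $(\exp(-i\alpha^{(j-1)}(0)))_j$ of $T^{\bb{N}}$. This map is equivariant. Evaluation at that point defines a unital $C(X)$-linear equivariant homomorphism $A^\flat\to C(X)$. On each fibre, its class pairs with the unit of $A$ to give $1$. So it suffices to show that every equivariant Kasparov $(A,\bb{C})$-module $(\ca{H},F)$ has index $0$ on the unit.

We may assume that $A$ acts unitally and that $F$ is self-adjoint. Since $g\mapsto g(F)$ is norm-continuous, there are $l$ and $\varepsilon>0$ such that $\|e^{if}(F)-F\|\le1/2$ whenever $\|f\|_{C^l}\le\varepsilon$. Let $z\in A$ be the coordinate with index $l+1$. Choose real functions $f_\nu$ with $f_\nu^{(l+1)}(0)=1$ and $\|f_\nu\|_{C^l}\to0$; for example, take suitable translates of $\nu^{-l-1}\sin\nu\theta$.

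Let $\ca{H}^\omega$ be the ultrapower of $\ca{H}$ along a free ultrafilter on $\bb{N}$. Compact operators on $\ca{H}$ remain compact on $\ca{H}^\omega$, and the index of $F$ is unchanged. For $v\in\bb{R}$, the loops $e^{ivf_\nu}$ define a unitary $U(v)$ on $\ca{H}^\omega$. This is a representation of $\bb{R}$ as a discrete group, and
$$\|U(v)FU(v)^*-F\|\le1/2,\qquad U(v)zU(v)^*=e^{-iv}z\qquad(v\in\bb{R}).$$
Averaging with an invariant mean, we obtain an odd self-adjoint operator $F'$ which commutes with $U$ and satisfies $\|F'-F\|\le1/2$. Since $F^2-1$ is compact, $F'$ is Fredholm with the same index as $F$.

For a character $\eta$ of the discrete group $\bb{R}$, let $F'_\eta$ be the restriction of $F'$ to the $\eta$-eigenspace of $U$. The kernel of $F'$ is finite-dimensional and invariant. So $\ind F'=\sum_\eta\ind F'_\eta$, and only finitely many terms are non-zero.

The operator $z^*F'z$ also commutes with $U$. Modulo compact operators it lies within $1/2$ of $F$, because $[F,z]$ is compact. Hence the segment from $F'$ to $z^*F'z$ consists of Fredholm operators commuting with $U$. The unitary $z$ maps the $\eta$-eigenspace onto the $\eta\eta_0$-eigenspace, where $\eta_0(v)=e^{-iv}$. It follows that $\ind F'_\eta=\ind F'_{\eta\eta_0}$. The character $\eta_0$ has infinite order, so all these indices vanish. Thus $\ind F=0$.
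\end{proof}

\end{document}
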